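\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\lra{\longrightarrow}
\def\lr#1{\langle#1\rangle}
\def\C{\mathbb C}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\uC{\underline{\mathbb C}}
\def\Si{\Sigma}\def\si{\sigma}\def\la{\lambda}\def\La{\Lambda}
\def\de{\delta}\def\eps{\epsilon}\def\gm{\gamma}\def\vp{\varpi}
\def\fM{\mathfrak M}\def\fJ{\mathfrak j}\def\fd{\mathfrak d}
\def\cD{\mathcal D}\def\cO{\mathcal O}
\def\bb{\mathbf b}\def\dbar{\bar\partial}
\def\sgn{\textnormal{sgn}}\def\tp{\textnormal{top}}

\begin{document}

\title{Orientability of moduli spaces of real maps:\\
a short proof by elementary modifications}
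\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Georgieva and Zinger found topological conditions under which the moduli spaces of
real maps of genus~0 and~1 are orientable and the natural automorphisms of the moduli
spaces of open maps preserve orientations.
We deduce these theorems from one formula, valid for every genus and every involution
on the domain.
A loop of real maps sweeps out a three-manifold, and the formula expresses the sign of
the loop through the number of components of a link in this manifold.
The proof uses the exact sequence of an elementary modification, Serre duality,
and basic obstruction theory.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

\noindent
Signed counts of real $J$-holomorphic curves require orientations of their moduli spaces,
and these need not exist.
The question was first treated for curves cut into two halves by their real locus
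\cite{FOOO,Sol,FOOO9,Ge}.
Georgieva and Zinger \cite{GZ1,GZ2} reached all real curves of genus~0 and~1 by allowing
the halves to have crosscaps and computing the signs of the changes of halves.
This paper gives a short proof of the main theorems of~\cite{GZ2} that stays on
the closed curve.\\

\noindent
Throughout, $(X,\omega)$ is a symplectic $2n$-manifold, $\phi$ is an anti-symplectic
involution with fixed locus~$X^{\phi}$, and $J$ is an $\omega$-compatible almost complex
structure with $\phi^*J=-J$.
A \textsf{real bundle pair} over $(X,\phi)$, or over any space with an involution,
is a complex vector bundle~$V$ with an antilinear involution lifting the given one.
Its fixed points form a real vector bundle $V^{\phi}\lra X^{\phi}$.
Equivariant maps and sections are called \textsf{real}.
We write $H^*_{\phi}(X)$ for the $\Z_2$-cohomology of $S^{\infty}\times_{\Z_2}X$ and
$w_2^{\phi}(V)\in H^2_{\phi}(X)$ for the second Stiefel-Whitney class of
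$S^{\infty}\times_{\Z_2}V$.\\

\noindent
Let $(\Si,\si)$ be a \textsf{symmetric surface}, i.e.~a closed connected oriented surface
with an orientation-reversing involution.
Denote by $\cD_{\si}$ its group of orientation-preserving real diffeomorphisms.
For $B\in H_2(X;\Z)$, this group acts on the pairs $(u,\fJ)$, where $u\colon\Si\lra X$
is a real map of degree~$B$ and $\fJ$ is a complex structure on the oriented surface~$\Si$
with $\si^*\fJ=-\fJ$.
The orbits of the $J$-holomorphic pairs form the moduli space $\fM(X,B;J)^{\phi,\si}$.
Let $\fM_g(X,B;J)^{\phi}$ be the disjoint union of these spaces over the topological types
of genus~$g$ symmetric surfaces.
Orientability refers to the natural Kuranishi structure.

\begin{thm}[{\cite[Theorem~1.1]{GZ2}}]\label{g0_thm}
Suppose $X^{\phi}$ is orientable, some $\vp\in H^2(X;\Z_2)$ satisfies
\begin{equation}\label{g0_e}
w_2(TX^{\phi})=\vp|_{X^{\phi}}\qquad\hbox{and}\qquad
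\tfrac12\lr{c_1(TX),B}+\lr{\vp,B}\in2\Z,
\end{equation}
and $w_2^{\phi}(\La^{\tp}_{\C}TX)$ is the square of a class in $H^1_{\phi}(X)$.
Then $\fM_0(X,B;J)^{\phi}$ is orientable.
\end{thm}

\begin{thm}[{\cite[Theorem~1.2]{GZ2}}]\label{g1_thm}
Suppose $n$ is odd, $X^{\phi}$ is orientable, some real bundle pair $E$ over $(X,\phi)$
satisfies
\begin{equation}\label{g1_e}
w_2(TX^{\phi})=w_1(E^{\phi})^2\qquad\hbox{and}\qquad
\tfrac12\lr{c_1(TX),B}+\lr{c_1(E),B}\in2\Z,
\end{equation}
and $w_2^{\phi}(\La^{\tp}_{\C}TX)=0$.
Then $\fM_1(X,B;J)^{\phi}$ is orientable.
\end{thm}

\noindent
Let $\Si^b$ be a compact connected oriented surface of genus~$g$ with $m\ge1$ ordered
boundary circles.
For $\bb=(\beta,b_1,\ldots,b_m)$, denote by $\fM(X,X^{\phi},\bb;J)$ the moduli space of
$J$-holomorphic maps $(\Si^b,\partial\Si^b)\lra(X,X^{\phi})$ of class
$\beta\in H_2(X,X^{\phi};\Z)$ with boundary classes $b_i\in H_1(X^{\phi};\Z)$.
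Let $\fd(\beta)\in H_2(X;\Z)$ be the double of~$\beta$.
For a diffeomorphism $h$ of~$\Si^b$, set $|h|=0$ if it preserves the orientation and
$|h|=1$ otherwise. The map
\begin{equation}\label{nat_e}
[u,\fJ]\longmapsto\big[\phi^{|h|}\circ u\circ h,\,(-1)^{|h|}h^*\fJ\big]
\end{equation}
is a \textsf{natural automorphism} of $\fM(X,X^{\phi},\bb;J)$ whenever it preserves~$\bb$.

\begin{thm}[{\cite[Theorem~1.4]{GZ2}}]\label{open_thm}
Suppose $X^{\phi}$ is orientable and $\vp$ satisfies~\eqref{g0_e} with $B=\fd(\beta)$.
If $b_i=\pm b_j$ for some $i\neq j$, or if $m-g$ is even and $2b_i=0$ for all~$i$,
suppose also that $n$ is odd.
Then the natural automorphisms of $\fM(X,X^{\phi},\bb;J)$ preserve the orientation
induced by any relative spin structure associated with~$\vp$.
\end{thm}

\noindent
The parity assumption here is that of \cite[Corollary~5.9]{GZ2}, from which
\cite[Theorem~1.4]{GZ2} is deduced.
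The shorter assumption printed in the latter does not suffice; see Remark~\ref{parity_rmk}.\\

\noindent
A \textsf{loop}~$\gm$ consists of an element $\psi\in\cD_{\si}$ and a path of pairs
$(u_t,\fJ_t)$, not necessarily holomorphic, with $(u_1,\fJ_1)=(u_0\circ\psi,\psi^*\fJ_0)$.
The mapping torus
\begin{equation}\label{M_e}
\pi\colon M=\big([0,1]\times\Si\big)\big/\big((1,z)\sim(0,\psi(z))\big)\lra S^1
\end{equation}
inherits an involution~$\si$, a fiberwise complex structure~$\fJ$, and a real map
$U\colon M\lra X$.
Its fixed locus~$F$ is a union of tori and Klein bottles.
Define $\de(\psi)\in\Z_2$ by requiring the determinant of $\psi^*$ on $H^1(\Si/\si;\R)$
to be $(-1)^{\de(\psi)}$.
Let $w_1(\gm)\in\Z_2$ be the first Stiefel-Whitney number along~$\gm$ of the orientation
line bundle of the moduli space; see Section~\ref{setup_subs}.

\begin{thm}\label{loop_thm}
Suppose $X^{\phi}$ is orientable and $\gm$ is a loop.
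Let $Z\subset M$ be the zero set of a transverse real section of $U^*\La^{\tp}_{\C}TX$
with no zeros on~$F$. Then, modulo~2,
$$w_1(\gm)=(n+1)\,\de(\psi)+\lr{w_2(TX^{\phi}),U_*[F]}+|\pi_0(Z)|.$$
\end{thm}

\noindent
The idea of the proof is that every real bundle pair over~$M$ can be made trivial by
elementary modifications along curves transverse to the fibers.
The effect of such a modification on the determinant line is read off from an exact
sequence of finite-dimensional vector bundles.
One modification inside~$F$ removes~$w_2$, and modifications outside of~$F$ remove~$Z$.\\

\noindent
The proof in~\cite{GZ2} rests on the Fredholm theory for crosscaps of~\cite{GZ1},
orientations constructed by pinching and gluing in \cite{Ge,GZ1},
Fenchel-Nielsen coordinates, and a classification of real bundle pairs over Klein bottles.
None of this is needed for Theorems~\ref{g0_thm}, \ref{g1_thm}, and~\ref{loop_thm} below.
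For Theorem~\ref{open_thm}, we use in addition only the existence and naturality of
the relative spin orientation that appears in its statement.
The later papers \cite{GZ3,GZ4} avoid sign computations, but require $\La^{\tp}_{\C}TX$
to have a real square root.
This excludes cases of Theorem~\ref{g0_thm}, such as $\mathbb P^1$ with the antipodal
involution.
Special cases of Theorems~\ref{g0_thm} and~\ref{g1_thm} also appear in \cite{Teh,Teh2,Cr2}.\\

\noindent
The closest earlier work is that of Cr\'etois \cite{Cr1,Cr2}, who already used elementary
modifications and real divisors to study these determinant lines.
Proposition~\ref{rank_prp} is a reformulation of \cite[Proposition~1.2]{Cr2};
see also the appendix of~\cite{GZ3}.
Cr\'etois obtains it by determining the components of the gauge group, comparing them with
Pin structures, and computing the signs of explicit automorphisms.
Here it follows from a single modification and a splitting of the kind found in
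\cite[Proposition~3.2]{GZ3}.
Corollary~\ref{T_crl} is due to \cite[Th\'eor\`eme~1.1]{Cr2} and~\cite{GZ3};
its derivation by Serre duality follows \cite{GZ3,GZ4}.
Proposition~\ref{line_prp} takes the place of the divisor formula of
\cite[Th\'eor\`eme~1.2]{Cr2}, which involves an auxiliary double cover built from
a space of operators.
To our knowledge, the formula in terms of $\pi_0(Z)$ and the proofs of the two propositions
are new.\\

\noindent
Section~\ref{prelim_sec} fixes the setup and describes the effect of a modification.
Theorem~\ref{loop_thm} is proved in Section~\ref{sign_sec}, and
Theorems~\ref{g0_thm} and~\ref{g1_thm} are deduced in Section~\ref{real_subs}.
The last two subsections are not needed for these three theorems.
They establish Theorem~\ref{open_thm} and recover the combined relative sign formula
of~\cite{GZ2}, with no assumptions on the target.

\section{Preliminaries}
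\label{prelim_sec}

\noindent
We first recall the invariant to be computed and then determine how it changes under
an elementary modification.
All identities between signs and Stiefel-Whitney numbers are taken in~$\Z_2$.

\subsection{Review of analytic setup}
\label{setup_subs}

\noindent
Let $(M,\si,\fJ)$ be as in~\eqref{M_e}; we take all paths to be smooth and constant near
their ends.
A subscript~$t$ indicates the restriction to the fiber~$\Si_t$ over $t\in S^1$.
We denote by $T$ the vertical tangent bundle and by $\uC$ the trivial rank~1 real bundle pair.\\

\noindent
Let $V$ be a real bundle pair over~$M$.
An invariant complex connection makes each $V_t$ a holomorphic bundle.
The restriction~$D_t$ of its $\dbar$-operator to real sections is a Fredholm operator
into the real $(0,1)$-forms, with kernel $H^0(V_t)^{\si}$ and cokernel $H^1(V_t)^{\si}$.
Choose a smooth family of linear maps $\theta_t$ from some $\R^k$ to the smooth real
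$(0,1)$-forms which is onto each cokernel. The spaces
\begin{equation}\label{K_e}
K_t=\big\{(\xi,v)\colon D_t\xi+\theta_tv=0\big\}
\end{equation}
form a vector bundle $K\lra S^1$, and the determinant line bundle $\det D$ is isomorphic
to $\La^{\tp}_{\R}K$; see \cite[Section~A.2]{MS}. We set
$$\la(V)=\lr{w_1(K),[S^1]}\in\Z_2\,.$$
Any other family of real Cauchy-Riemann operators on~$V$ differs from~$D$ by a zeroth-order
term and so is homotopic to it.
Thus, $\la(V)$ depends only on the smooth isomorphism class of the real bundle pair~$V$.
It is additive under direct sums.
For $V=\uC$, the kernel is~$\R$, and taking $(0,1)$-parts identifies
$H^1(\Si_t;\R)^{\si}=H^1(\Si_t/\si;\R)$ with the cokernel. Hence
$$\la(\uC)=\de(\psi).$$

\noindent
The orientation line of the moduli space at $[u,\fJ]$ is the tensor product of
the determinant of the linearized operator on $u^*TX$ and the dual of the determinant of
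the real $\dbar$-operator on~$T\Si$.
The second factor accounts for the infinitesimal automorphisms $H^0(T\Si)^{\si}$ and
the deformations $H^1(T\Si)^{\si}$ of the domain.
These lines extend to a $\cD_{\si}$-equivariant line bundle over the space of all
pairs $(u,\fJ)$.
Along a loop~$\gm$, it gives a line bundle over~$S^1$ with first Stiefel-Whitney number
\begin{equation}\label{w1_e}
w_1(\gm)=\la(U^*TX)+\la(T).
\end{equation}
If $w_1(\gm)=0$ for all loops, this line bundle has a $\cD_{\si}$-invariant orientation,
and $\fM(X,B;J)^{\phi,\si}$ is orientable.
Automorphisms of maps are included here, as loops with constant paths.

\subsection{Elementary modifications}
\label{mod_subs}

\noindent
A \textsf{braid} is a closed $\si$-invariant one-dimensional submanifold $P\subset M$
transverse to the fibers.
Let $\sgn\,P\in\Z_2$ be the parity of the monodromy permutation of the covering $P\lra S^1$.
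Local holomorphic coordinates on the fibers can be chosen to depend smoothly on~$t$.
The divisors~$P_t$ therefore define a fiberwise holomorphic rank~1 real bundle pair $\cO(P)$,
with a real section~$s_P$ vanishing transversely along~$P$.
We write $L(\pm P)$ for $L\otimes\cO(P)^{\pm1}$.\\

\noindent
Suppose a real bundle pair~$V$ is split near~$P$ as $V_0\oplus V_1$, with $V_1$ of rank~1.
The \textsf{modification}~$V^+$ is the real bundle pair obtained by gluing $V|_{M-P}$ to
$V_0\oplus V_1(P)$ by $\mathrm{id}\oplus s_P$.
It comes with a real homomorphism $\iota\colon V\lra V^+$, which is an isomorphism away
from~$P$, and $\La^{\tp}_{\C}V^+=(\La^{\tp}_{\C}V)(P)$.

\begin{lmm}\label{mod_lmm}
With the notation above,
$$\la(V^+)+\la(V)=\begin{cases}
\sgn\,P+\lr{w_1(V_1(P)^{\si}),[P]},&\hbox{if}~P\subset F;\\
|\pi_0(P)|,&\hbox{if}~P\cap F=\emptyset.
\end{cases}$$
\end{lmm}

\begin{proof}
Use a connection on~$V$ that preserves the splitting near~$P$.
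Then $V^+$ and~$\iota$ are fiberwise holomorphic, and $H^1(V_t)\lra H^1(V_t^+)$ is onto.
If $\theta$ defines~$K$ as in~\eqref{K_e}, we can thus use $\iota\theta$ to define
the analogous bundle~$K^+$ for~$V^+$. We claim that
\begin{equation}\label{ses_e}
0\lra K\stackrel{\iota}{\lra}K^+\lra Q\lra0,\qquad\hbox{where}\quad
Q_t=\Big(\bigoplus_{p\in P_t}V_1(P)_p\Big)^{\!\si},
\end{equation}
is exact; the second map evaluates the $V_1(P)$-component~$\xi_1$ of~$\xi$ along~$P_t$.
The first map is injective, and the composition is zero.
Suppose $(\xi,v)\in K_t^+$ and $\xi_1$ vanishes on~$P_t$.
Solve $\dbar\eta=-(\theta_tv)_1$ near~$P_t$.
The section $\xi_1-s_P\eta$ is holomorphic and vanishes on~$P_t$.
So $\xi_1$ is divisible by~$s_P$, and $(\xi,v)$ comes from~$K_t$.
Finally, Riemann-Roch gives $\dim K_t^+-\dim K_t=|P_t|=\dim Q_t$.
This proves the claim, and so $\la(V^+)+\la(V)=\lr{w_1(Q),[S^1]}$.\\

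\noindent
If $P\subset F$, then $Q_t$ is the sum of the real lines $V_1(P)^{\si}_p$.
Its monodromy is a signed permutation matrix, whose determinant gives the first case.
If $P\cap F=\emptyset$, then $Q_t$ is a sum of planes, one for each conjugate pair in~$P_t$,
and their order does not affect orientations.
Each point of a pair gives the plane a complex orientation, and these two orientations
are opposite.
Thus, $w_1(Q)$ counts the components of~$P$ preserved by~$\si$.
The other components come in pairs.
\end{proof}

\section{Signs of loops}
\label{sign_sec}

\noindent
The first case of Lemma~\ref{mod_lmm} reduces the computation of~$\la$ to rank~1,
and the second case completes it.
We then express the answer in cohomological terms.

\subsection{Reduction to rank 1}
\label{rank_subs}

\noindent
We use the obstruction-theoretic description of $w_2$ for a real bundle of rank $n\ge3$
over a closed connected surface; see \cite[Section~12]{MiSt}.
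It counts modulo~2 the points at which $n-1$ generic sections are dependent,
and it is the only obstruction to finding $n-1$ everywhere independent sections.

\begin{prp}\label{rank_prp}
If $V$ is a rank~$n$ real bundle pair over~$M$ and $L=\La^{\tp}_{\C}V$, then
$$\la(V)=\la(L)+(n-1)\,\de(\psi)+\lr{w_2(V^{\si}),[F]}.$$
\end{prp}

\begin{proof}
Adding $\uC$ to~$V$ changes both sides by~$\de(\psi)$, so we can assume that $n\ge3$.
Each component~$F_i$ of~$F$ is a circle bundle over a circle which covers~$S^1$.
Let $P_i\subset F_i$ be a section of this bundle and $P$ be the braid $\bigcup P_i$.
The bundle $V^{\si}|_{P_i}$ contains both a trivial and a nontrivial line subbundle.
We can therefore split~$V$ near~$P$ as $V_0\oplus V_1$, with $V_1$ of rank~1, so that
\begin{equation}\label{choice_e}
\lr{w_1(V_0^{\si}),[P_i]}=\lr{w_2(V^{\si}),[F_i]}\qquad\forall\,i.
\end{equation}

\noindent
Take $n-1$ generic sections of~$V^{\si}$; they are independent along~$P$.
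Their images under~$\iota$ are dependent at the same points as before and also at the zeros
on~$P$ of the determinant of their $V_0$-components.
The new points are nondegenerate, because this determinant vanishes to first order along~$P$
and $s_P$ vanishes to first order across~$P$.
By~\eqref{choice_e}, the total number of these points on each~$F_i$ is even.
Thus, $(V^+)^{\si}$ has $n-1$ everywhere independent sections.\\

\noindent
These sections extend to $\C$-independent real sections of~$V^+$ near~$F$.
They then extend over all of~$M$, since $\si$ acts freely on the three-manifold $M-F$ and
the space of $(n-1)$-frames in~$\C^n$ is 2-connected (it retracts onto $\mathrm{SU}(n)$).
Hence $V^+\cong\uC^{n-1}\oplus L(P)$.
Applying Lemma~\ref{mod_lmm} to~$V$ and to~$L$, we obtain
$$\la(V)+\la(L)=(n-1)\,\de(\psi)+\lr{w_1(V_1(P)^{\si})+w_1(L(P)^{\si}),[P]}.$$
The last term equals $\lr{w_1(V_0^{\si}),[P]}$, so the claim follows from~\eqref{choice_e}.
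\end{proof}

\begin{crl}\label{T_crl}
The vertical tangent bundle satisfies $\la(T)=\de(\psi)$.
\end{crl}

\begin{proof}
The real $\dbar$-operators on $T$ and $T^*\otimes T^*$ are transposes of each other,
up to sign, under the Serre duality pairing $\mathfrak i\int_{\Si_t}$.
Thus, $\la(T)=\la(T^*\otimes T^*)$. By Proposition~\ref{rank_prp},
$$0=\la(T^*\oplus T^*)=\la(T^*\otimes T^*)+\de(\psi)+\lr{w_1(T^{\si})^2,[F]}.$$
Since $TF\cong T^{\si}\oplus\R$, the last term is $\lr{w_1(F)^2,[F]}=\chi(F)=0$.
\end{proof}

\subsection{The rank 1 case}
\label{line_subs}

\noindent
Let $N=(M-F)/\si$.
This three-manifold fibers over~$S^1$, and its fiber, the interior of $\Si/\si$, is connected.
Its orientation double cover is $M-F$.
For every closed invariant one-manifold $Z\subset M-F$, we thus have
\begin{equation}\label{pi0_e}
|\pi_0(Z)|=\lr{w_1(N),[Z/\si]};
\end{equation}
both sides count modulo~2 the components of~$Z$ preserved by~$\si$.

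\begin{prp}\label{line_prp}
Let $L$ be a rank~1 real bundle pair over~$M$ with $L^{\si}$ orientable.
Then $L$ has a transverse real section~$s$ with no zeros on~$F$.
The zero set~$Z$ of any such section satisfies
$$\la(L)=\de(\psi)+|\pi_0(Z)|.$$
\end{prp}

\begin{proof}
A nowhere zero section of~$L^{\si}$ extends to a real section near~$F$ and then to
a transverse section of the plane bundle $L/\si\lra N$. This gives~$s$.
The orientation system~$\widetilde\Z$ of $L/\si$ is that of~$N$.
The only obstruction to extending the germ of~$s$ along~$F$ to a nowhere zero real section
is the relative Euler class
$$e(L,s)=[Z/\si]\in H_1(N;\Z)\cong H^2_c(N;\widetilde\Z),$$
because the circle has no higher homotopy groups.
This class is additive under tensor products.\\

\noindent
The homomorphism $\pi_1(N)\lra\pi_1(S^1)=\Z$ is onto, so $\pi_1(N)$ is generated by
the preimage of~1.
By homotopy lifting, every element of this preimage is represented by a section of
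$N\lra S^1$, and a smooth section lifts to a braid in $M-F$.
Thus,
$$[Z/\si]=\sum_i k_i\,[P_i/\si]=\sum_i k_i\,e\big(\cO(P_i),s_{P_i}\big)$$
for some braids $P_i\subset M-F$ and $k_i\in\Z$.
It follows that $L\otimes\bigotimes_i\cO(P_i)^{-k_i}$ has a nowhere zero real section,
i.e.~$L\cong\bigotimes_i\cO(P_i)^{k_i}$.
By Lemma~\ref{mod_lmm} and~\eqref{pi0_e},
$$\la(L)+\la(\uC)=\sum_ik_i\,|\pi_0(P_i)|=\lr{w_1(N),[Z/\si]}=|\pi_0(Z)|.$$
This establishes the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{loop_thm}]
Let $V$ be a rank~$n$ real bundle pair over~$M$ with $V^{\si}$ orientable and
$Z$ be as in Proposition~\ref{line_prp} for $L=\La^{\tp}_{\C}V$.
Adding the formulas of Propositions~\ref{rank_prp} and~\ref{line_prp} and
Corollary~\ref{T_crl} gives
\begin{equation}\label{main_e}
\la(V)+\la(T)=(n+1)\,\de(\psi)+\lr{w_2(V^{\si}),[F]}+|\pi_0(Z)|.
\end{equation}
By~\eqref{w1_e}, the theorem is the case $V=U^*TX$.
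\end{proof}

\subsection{Topological observations}
\label{cut_subs}

\noindent
For $\eps\in\Z_2$, let $\ell_{\eps}\lra S^1$ be the real line bundle with $w_1=\eps$.
A \textsf{cut of type~$\eps$} is a transverse section~$f$ of $\pi^*\ell_{\eps}\lra M$
such that $f\circ\si=-f$.
Its zero set is $F\sqcup C$, where $C$ is a closed surface on which $\si$ acts freely.

\begin{lmm}\label{cut_lmm}
If $M$ has a cut of type~$\eps$, then $[F]+[C]=\eps[\Si]$ in $H_2(M;\Z_2)$.
If $\eps=0$, then $C/\si$ is orientable.
For $L$ and $Z$ as in Proposition~\ref{line_prp},
$$|\pi_0(Z)|=\eps\cdot\tfrac12\lr{c_1(L),[\Si]}+\lr{w_2(L/\si),[C/\si]}.$$
\end{lmm}

\begin{proof}
Let $\alpha$ be the generator of $H^1(S^1;\Z_2)$, pulled back to~$M$ or to~$N$.
The zero set of~$f$ is Poincar\'e dual to $\eps\alpha$, which is the first claim.
Over~$N$, $f$ descends to a transverse section, with zero set $C/\si$, of a line bundle
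whose first Stiefel-Whitney class is $w_1(N)+\eps\alpha$.
Thus, $w_1(C/\si)=\eps\alpha|_{C/\si}$, which gives the second claim. Furthermore,
$$\lr{w_1(N)+\eps\alpha,[Z/\si]}=(C/\si)\cdot(Z/\si)=\lr{w_2(L/\si),[C/\si]}.$$
The degree of $Z\lra S^1$ is $\lr{c_1(L),[\Si]}$, and that of $Z/\si\lra S^1$ is half of it.
The last claim now follows from~\eqref{pi0_e}.
\end{proof}

\noindent
A \textsf{half} of $(\Si,\si)$ is a compact connected subsurface~$\Si^b$ such that $\Si^b$
and $\si(\Si^b)$ cover~$\Si$ and meet exactly along~$\partial\Si^b$, with $\si$ preserving
each boundary circle.
The boundary circles not contained in~$\Si^{\si}$ are its \textsf{crosscaps}.

\begin{lmm}\label{exist_lmm}
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item If $\Si^b$ is a half and $\psi(\Si^b)=\si^{\eps}(\Si^b)$, then $M$ has a cut of
type~$\eps$ with $C$ swept out by the crosscaps.
In particular, $M$ has a cut with $C=\emptyset$ if $\Si^{\si}$ separates~$\Si$.
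\item If $\Si^{\si}$ is one circle, then $M$ has a cut.
If $\Si^{\si}$ is empty, then $M$ has a cut of type~0.
\end{enumerate}
\end{lmm}

\begin{proof}
(1) Consider the anti-invariant functions on~$\Si$ which are positive inside~$\Si^b$ and
vanish transversely on its boundary.
They form a nonempty convex set.
A path in this set from some $f_0$ to $(-1)^{\eps}f_0\circ\psi$ defines a cut.\\

\noindent
(2) If $\Si^{\si}$ is one circle, the normal bundle of~$F$ is trivial on the connected fiber
of $F\lra S^1$ and so is isomorphic to some $\pi^*\ell_{\eps}$.
The normal coordinate of an equivariant tubular neighborhood then defines~$f$ near~$F$.
If $F=\emptyset$, take $\eps=0$.
In either case, extend~$f$ generically as a section of the corresponding line bundle over~$N$.
\end{proof}

\section{Applications}
\label{appl_sec}

\noindent
We now combine~\eqref{main_e} with Lemma~\ref{cut_lmm} to obtain the theorems of~\cite{GZ2}.

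\subsection{Moduli spaces of real maps}
\label{real_subs}

\noindent
Suppose $X^{\phi}$ is orientable, $\vp$ satisfies~\eqref{g0_e}, and $\gm$ is a loop of
degree~$B$ maps whose mapping torus has a cut of type~$\eps$.
By Lemma~\ref{cut_lmm}, with $L=U^*\La^{\tp}_{\C}TX$,
\begin{align*}
\lr{w_2(TX^{\phi}),U_*[F]}&=\eps\,\lr{\vp,B}+\lr{\vp,U_*[C]},\\
|\pi_0(Z)|&=\eps\cdot\tfrac12\lr{c_1(TX),B}+\lr{w_2(L/\si),[C/\si]}.
\end{align*}
The two $\eps$-terms cancel by~\eqref{g0_e}, and Theorem~\ref{loop_thm} becomes
\begin{equation}\label{final_e}
w_1(\gm)=(n+1)\,\de(\psi)+\lr{\vp,U_*[C]}+\lr{w_2(L/\si),[C/\si]}.
\end{equation}
Since $\si$ acts freely on~$C$, the class $w_2(L/\si)$ on $C/\si$ is the pullback of
$w_2^{\phi}(\La^{\tp}_{\C}TX)$ by the map
$C/\si\simeq S^{\infty}\times_{\Z_2}C\lra S^{\infty}\times_{\Z_2}X$ induced by~$U$.

\begin{proof}[Proof of Theorem~\ref{g0_thm}]
Since $H^1(\Si;\R)=0$, we have $\de(\psi)=0$.
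The fixed locus $\Si^{\si}$ is either a separating circle or empty.
In the first case, there is a cut with $C=\emptyset$, and so $w_1(\gm)=0$ by~\eqref{final_e}.
In the second case, there is a cut of type~0.
By Lemma~\ref{cut_lmm}, $[C]=0$ and $C/\si$ is orientable.
Squares vanish in the second $\Z_2$-cohomology of a closed orientable surface,
so again $w_1(\gm)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{g1_thm}]
Let $\vp=w_2(E)$, the mod~2 reduction of $c_1(E)$.
Since $E|_{X^{\phi}}\cong E^{\phi}\oplus E^{\phi}$, we have
$\vp|_{X^{\phi}}=w_1(E^{\phi})^2$. Thus, \eqref{g1_e} implies~\eqref{g0_e}.
The fixed locus of a symmetric torus is empty, one circle, or a separating pair of circles.
By Lemma~\ref{exist_lmm}, \eqref{final_e} therefore applies to every loop.
Its first term vanishes because $n$ is odd.
The second vanishes because $U^*E|_C$, as a real vector bundle, is pulled back by
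the double cover $C\lra C/\si$.
The third vanishes because $w_2^{\phi}(\La^{\tp}_{\C}TX)=0$.
\end{proof}

\begin{rmk}
The last proof uses the genus only to find a cut.
The assumptions of Theorem~\ref{g1_thm} thus imply that $\fM(X,B;J)^{\phi,\si}$ is orientable
in every genus, provided $\Si^{\si}$ is empty, connected, or separating.
\end{rmk}

\subsection{Moduli spaces of open maps}
\label{open_subs}

\noindent
Let $\Si^b$ be a half of $(\Si,\si)$ of genus~$g$ with $m$ boundary circles and
$h$ be a diffeomorphism of~$\Si^b$ commuting with~$\si$ on the boundary.
After an isotopy making $h$ a product near the boundary, $\si^{|h|}\circ h$ extends to
an element $\hat h\in\cD_{\si}$.
By Lemma~\ref{exist_lmm}(1), the mapping torus of~$\hat h$ has a cut of type~$|h|$.
If $\sgn_h$ denotes the parity of the permutation of the boundary circles, then
\begin{equation}\label{delta_e}
\de(\hat h)=\sgn_h+|h|(g+m-1).
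\end{equation}
Indeed, $\Si^b\lra\Si/\si$ is an isomorphism on real homology.
Let $\Si'$ be $\Si^b$ with its boundary capped by disks. In the exact sequence
$$0\lra H_2(\Si^b,\partial\Si^b;\R)\lra H_1(\partial\Si^b;\R)\lra H_1(\Si^b;\R)
\lra H_1(\Si';\R)\lra0,$$
$h$ acts on the first, second, and fourth terms with determinants $(-1)^{|h|}$,
$(-1)^{\sgn_h+m|h|}$, and $(-1)^{g|h|}$.\\

\noindent
For the rest of this subsection, $\Si^b$ has no crosscaps.
We identify open maps from~$\Si^b$, and their determinant lines, with their doubles.
We recall the orientation appearing in Theorem~\ref{open_thm};
see \cite[Section~8.1]{FOOO} and \cite[Sections~2,~3]{Sol}.
For a real bundle pair $W\lra\Si$ of rank at least~3, a homotopy class of trivializations
of~$W^{\si}$ orients the determinant of every real Cauchy-Riemann operator on~$W$.
This orientation is continuous in~$\fJ$ and in the operator, and it is natural under
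isomorphisms of real bundle pairs covering the identity.
Lower ranks are handled by adding~$\uC^2$.
A \textsf{relative spin structure} associated with~$\vp$ consists of an orientation
of~$X^{\phi}$, an oriented real vector bundle~$R$ with $w_2(R)=\vp$ over the 3-skeleton
of~$X$, and a spin structure on $TX^{\phi}\oplus R$.
For a map~$u$ deformed into this skeleton, a trivialization of $u^*R$ over~$\Si^b$ determines
a class of trivializations of $u^*TX^{\phi}$ over~$\partial\Si^b$.
The resulting orientation of the determinant for $u^*TX$ is independent of the choices.
The determinant for~$T\Si$ is oriented once and for all over the contractible space of
complex structures.

\begin{prp}\label{open_prp}
With respect to the orientations induced by a relative spin structure associated with~$\vp$,
the sign of~\eqref{nat_e} on $\fM(X,X^{\phi},\bb;J)$ is $(-1)^e$, where
$$e=(n+1)\big(\sgn_h+|h|(g+m-1)\big)
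+|h|\Big(\tfrac12\lr{c_1(TX),\fd(\beta)}+\lr{\vp,\fd(\beta)}\Big).$$
\end{prp}

\begin{proof}
On the doubles, \eqref{nat_e} is the map $(u,\fJ)\mapsto(u\circ\hat h,\hat h^*\fJ)$.
Let $W=u^*TX$, with $\uC^2$ added if $n\le2$.
Trivializations of $u^*R$ over $\Si^b$ and over $\si(\Si^b)$ determine trivializations
$\tau_0$ and~$\tau_1$ of~$W^{\si}$, respectively.
The number of circles on which they are not homotopic has the parity of
$\lr{w_2(u^*R),[\Si]}=\lr{\vp,\fd(\beta)}$.
The orientation at~$u$ is defined by $(W,\tau_0)$, and the orientation at $u\circ\hat h$
by $\hat h^*(W,\tau_{|h|})$.\\

\noindent
These two bundles with boundary trivializations have the same relative Chern number
over~$\Si^b$, namely $\frac12\lr{c_1(TX),\fd(\beta)}$.
So there is an isomorphism $W\lra\hat h^*W$ of real bundle pairs covering the identity
and matching the trivializations. It preserves the orientations of the determinants.
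Compose it with the tautological map $\hat h^*W\lra W$, and use the result to glue
$[0,1]\times W$ into a real bundle pair~$V$ over the mapping torus of~$\hat h$.
By construction, $e=\la(V)+\la(T)$.\\

\noindent
The bundle $V^{\si}$ is oriented, and its gluing map takes $\tau_0$ to~$\tau_{|h|}$. Hence
$$\lr{w_2(V^{\si}),[F]}=|h|\,\lr{\vp,\fd(\beta)}.$$
Lemma~\ref{cut_lmm} with $C=\emptyset$ gives
$|\pi_0(Z)|=|h|\cdot\frac12\lr{c_1(TX),\fd(\beta)}$.
The claim follows from \eqref{main_e} and~\eqref{delta_e}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{open_thm}]
The second term of~$e$ vanishes by~\eqref{g0_e}, and the first vanishes if $n$ is odd.
Suppose $n$ is even and \eqref{nat_e} preserves~$\bb$, so that $b_i=(-1)^{|h|}b_{h(i)}$
for all~$i$.
Our assumption then forces $h(i)=i$, and so $\sgn_h=0$.
If $|h|=1$, then $2b_i=0$ for all~$i$, and so $m-g$ is odd.
The first term thus vanishes in this case as well.
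\end{proof}

\begin{rmk}\label{parity_rmk}
As printed, \cite[Theorem~1.4]{GZ2} requires $n$ to be odd only if $b_i=b_j$ for some $i\neq j$.
Take $X=\C^2$ with the standard conjugation, $g=m=1$, and $\bb=0$.
The moduli space consists of the constant maps and is connected.
By Proposition~\ref{open_prp}, an orientation-reversing~$h$ reverses its orientation.
The condition on $m-g$ in Theorem~\ref{open_thm} therefore cannot be dropped.
\end{rmk}

\subsection{Relative signs}
\label{rel_subs}

\noindent
We finally allow crosscaps and non-orientable real parts.
Let $\Si^b$, $h$, and $\hat h$ be as at the beginning of Section~\ref{open_subs},
$M$ be the mapping torus of~$\hat h$, and $C\subset M$ be swept out by the crosscaps.
Denote by $m_0$ the number of circles in~$\Si^{\si}$ and by $\sgn_h^0$ the parity of
their permutation by~$h$.
Let $V$ be a rank~$n$ real bundle pair over~$M$ of fiber degree~$d$, $L=\La^{\tp}_{\C}V$,
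and $r$ be the number of circles in~$\Si^{\si}$ over which $V^{\si}$ is not orientable.
Let $Y\subset F$ be a braid consisting of one marked point on each of the other $m_0-r$
circles in every fiber.
The twisted determinant of \cite[Section~4]{GZ2} is
$$\widetilde{\det}\,D_t=\det D_t\otimes
\La^{\tp}_{\R}\Big(\bigoplus_{y\in Y_t}L_y^{\si}\Big)^{\!*}.$$

\begin{prp}\label{rel_prp}
With the notation above,
\begin{equation*}\begin{split}
\lr{w_1(\widetilde{\det}\,D),[S^1]}
&=|h|\Big(\frac{d+r}{2}+n(g+m-1)\Big)+n\,\sgn_h+\sgn_h^0\\
&\qquad+\lr{w_2(V^{\si}),[F]}+\lr{w_2(L/\si),[C/\si]}.
\end{split}\end{equation*}
\end{prp}

\begin{proof}
Let $L'=L(-Y)$.
By~\eqref{ses_e} and Proposition~\ref{rank_prp}, the left-hand side equals
$$\la(L')+(n-1)\,\de(\hat h)+\lr{w_2(V^{\si}),[F]}.$$
The real part of~$L'$ is non-orientable over every circle of~$\Si^{\si}$.
A circle bundle over a circle has two mod~2 homology classes meeting the fiber oddly,
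and both are represented by sections.
So $w_1((L')^{\si})$ is dual to a braid $P\subset F$ with one point on each circle.
Then $L''=L'(-P)$ has orientable real part and fiber degree $d+r-2m_0$,
and it agrees with~$L$ over~$C$.
The normal bundle of~$P$ in~$F$ is~$T^{\si}|_P$.
Multiplication by~$\fJ$ identifies $T^{\si}$ with the normal bundle $\pi^*\ell_{|h|}$
of~$F$ in~$M$.
Hence $\lr{w_1((L')^{\si}),[P]}=P\cdot P=|h|m_0$.
By Lemma~\ref{mod_lmm}, Proposition~\ref{line_prp}, and Lemma~\ref{cut_lmm},
\begin{align*}
\la(L')&=\la(L'')+\sgn_h^0+|h|m_0,\\
\la(L'')&=\de(\hat h)+|h|\Big(\frac{d+r}{2}-m_0\Big)+\lr{w_2(L/\si),[C/\si]}.
\end{align*}
The claim now follows from~\eqref{delta_e}.
\end{proof}

\noindent
The right-hand side in Proposition~\ref{rel_prp} is the sign exponent of
\cite[Proposition~4.2]{GZ2} plus $|h|$ times that of \cite[Proposition~4.1]{GZ2}.
The separation into these two summands refers to auxiliary orientations constructed by
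pinching, which we do not reproduce.
Only the sum enters the proofs of Theorems~\ref{g0_thm}--\ref{open_thm} in~\cite{GZ2}.

\end{document}
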